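# A short proof of the long-run theorem for inhomogeneous affine Volterra processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnabeyeu, Pagès and Rosenbaum proved that the time shifts of a nonnegative, time-inhomogeneous affine Volterra process converge to a strictly stationary process. They also identified its law conditionally on the initial state. We give a short, self-contained proof of the full theorem. The Riccati–Volterra equation is solved on the whole half-line by contractions that preserve the left half-plane. Only the limiting, autonomous equation is needed, because the time dependence of the volatility is treated as an error term. A single exponential moment bound controls this error and also gives the martingale property and tightness.

## 1. The theorem

Functions on $\mathbb R_+$ are extended by zero to the negative half-line. We write $*$ for convolution, $\|\cdot\|_r$ for the norm of $L^r(\mathbb R_+)$, and $\mathbb C_-=\{z:\operatorname{Re}z\le0\}$.

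Fix $\lambda,c,m_0>0$ and $\kappa_0,\kappa_1\ge0$, and let $\sigma(x)=\sqrt{\kappa_0+\kappa_1x}$. We assume the following.

**(H1)** The kernel $K\in L^1_{\rm loc}(\mathbb R_+)$ is completely monotone and not identically zero. Its resolvent $f$, defined by $f+\lambda K*f=\lambda K$, belongs to $L^1\cap L^2\cap L^{2\beta}$ for some $\beta>1$. For some $\vartheta\in(0,1]$,
$$\int_0^\infty|f(t+\delta)-f(t)|^2\,dt\le C\delta^{2\vartheta}\qquad(\delta>0).$$

**(H2)** The function $\mu\in L^2_{\rm loc}(\mathbb R_+)$ has a finite limit $\mu_\infty$ at infinity. The function $\varsigma$ is bounded and Borel, and $\varsigma^2(t)\to\varsigma_\infty^2$.

**(H3)** The function $h=1-(f*\mu)/(\lambda m_0)$ satisfies the master equation $h^2=1-(f^2*\varsigma^2)/(c\lambda^2)$.

**(H4)** $W$ is an $(\mathcal F_t)$-Brownian motion. The process $X$ is continuous, adapted and nonnegative, $X_0\in L^p$ for some $p>2$, and
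$$X_t=m_0+(X_0-m_0)h(t)+\frac1\lambda\int_0^tf(t-s)\,\varsigma(s)\sigma(X_s)\,dW_s. \tag{1}$$

Equation (1) is the resolvent form of
$$X_t=X_0\varphi(t)+\int_0^tK(t-s)\big[(\mu(s)-\lambda X_s)\,ds+\varsigma(s)\sigma(X_s)\,dW_s\big],\qquad \varphi=1+K*(\lambda-\mu/m_0).$$

Put
$$a=1-\int_0^\infty f,\qquad \ell=1-\frac{(1-a)\mu_\infty}{\lambda m_0},\qquad \gamma=\vartheta\wedge\frac{\beta-1}{2\beta},$$
$$\Xi_0=\ell X_0+(1-\ell)m_0=\ell X_0+(1-a)\frac{\mu_\infty}{\lambda}.$$

**Theorem.** *Assume (H1)–(H4).*

*(a) There is a continuous process $X^\infty$, strictly stationary even conditionally on $X_0$, such that*
$$(X_0,X_{T+\cdot})\Rightarrow(X_0,X^\infty)\quad\text{in }\mathbb R_+\times C(\mathbb R_+,\mathbb R_+)\text{ as }T\to\infty.$$
*Its paths are locally $\alpha$-Hölder for every $\alpha<\gamma$. The family $(X_{T+\cdot})_{T\ge0}$ is tight, and $\sup_T\mathbb E\sup_{t\le L}X_{T+t}^p<\infty$ for every $L$. In particular, the shifts and their squares are uniformly integrable.*

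*(b) Almost surely, $\mathcal L(X_t\mid X_0)$ converges weakly to a probability measure $\pi_{X_0}$ with mean $\Xi_0$, and $\mathcal L(X_t^\infty\mid X_0)=\pi_{X_0}$ for all $t$. Moreover $\mathbb EX_t^\infty=\mathbb E\Xi_0$, and for $\delta\ge0$,*
$$\operatorname{Cov}(X^\infty_t,X^\infty_{t+\delta})=\ell^2\operatorname{Var}(X_0)+\frac{c(1-\ell^2)}{\|f\|_2^2}\,\sigma^2(\mathbb E\Xi_0)\int_0^\infty f(s)f(s+\delta)\,ds.$$

*(c) Let $0\le t_1<\dots<t_J$, let $u_1,\dots,u_J\in\mathbb C_-$, and put $m=\sum_ju_j\delta_{t_J-t_j}$. The equation*
$$\psi=K*m+K*\big(-\lambda\psi+\tfrac12\kappa_1\varsigma_\infty^2\psi^2\big) \tag{2}$$
*has a unique solution in $L^2_{\rm loc}$. It takes values in $\mathbb C_-$ and belongs to $L^1\cap L^2$. Almost surely,*
$$\mathbb E\Big[e^{\sum_ju_jX^\infty_{t_j}}\,\Big|\,X_0\Big]=\exp\Big(\Xi_0\sum_ju_j+\frac{c\lambda^2(1-\ell^2)}{2\|f\|_2^2}\,\sigma^2(\Xi_0)\int_0^\infty\psi(s)^2\,ds\Big).$$

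This contains the main result of Gnabeyeu, Pagès and Rosenbaum, the "Long run theorem" [GPR, Theorem 5.7], together with the existence of the limiting distributions to which it refers. Their assumptions imply (H1)–(H4). As in their theorem, a nonnegative solution is taken as given.

## 2. Previous work and what is new

Abi Jaber, Larsson and Pulido [ALP] established the exponential-affine transform formula for affine Volterra processes. Ackermann, Kruse and Overbeck [AKO] extended it to time-dependent coefficients.

Friesen and Jin [FJ] constructed stationary limits for constant coefficients and a deterministic initial state, in any dimension. They pass from the Riccati equations of [ALP] to measure-forced ones by approximation and fractional Sobolev compactness. Later work on ergodicity [BFK] and boundary behaviour [FGW] builds on their theorem. For regular kernels and Lipschitz diffusion coefficients, [GP] obtains $L^2$-stationary limits.

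The only proof of the theorem above that I know is the one in [GPR]. We keep its outer scheme, which comes from [FJ]: prove tightness, then identify the limit by its transform. The steps inside that scheme change as follows.

| Task | Proof in [GPR] | Proof here |
|---|---|---|
| Solve the Riccati equation | Local existence, continuation, and separate comparisons for the real and imaginary parts, based on a positivity theorem from [ALP] | Global contractions and a dominated limit (Lemma 1) |
| Bound moments uniformly in time | A separate continuation argument using the master equation | One exponential bound (Lemma 2) |
| Prove the martingale property | Girsanov changes of measure and Garsia–Rodemich–Rumsey estimates under the new measures | The same exponential bound (Lemma 3) |
| Derive the transform | Itô calculus for the forward curve | One application of stochastic Fubini (Proposition 4) |
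| Let $T\to\infty$ | A Riccati solution $\psi_T$ for each horizon, a stability theorem $\psi_T\to\psi$, and limit lemmas | One fixed $\psi$ and dominated convergence |

The new elements are the construction in Lemma 1 and the approximate transform formula in Proposition 4. No result about affine processes or Riccati equations is quoted. The statement also improves slightly: the assumption $p\gamma>1$ is dropped, and the Hölder range $\alpha<\gamma-1/p$ becomes $\alpha<\gamma$.

Several ingredients are classical.

- Shifting the resolvent parameter and regularising the nonlinearity in the manner of Yosida are standard for Volterra equations with positive resolvents; see [CN] and [BBP].
- Applying Novikov's criterion on short intervals is a textbook device; see [KS, Corollary 3.5.14] and [LS, §6.2].
- The pointwise bound in Lemma 1 is known for real $m$ and constant $q$ [BFK]. Related bounds for complex linear equations appear in [AE, Appendix C].

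## 3. The Riccati equation

For $\rho>0$, let $k_\rho\in L^1_{\rm loc}$ solve $k_\rho+\rho K*k_\rho=K$. Write $k=k_\lambda=f/\lambda$. Complete monotonicity is used only through the classical fact [GLS, Chapter 5, Theorem 3.1] that
$$k_\rho\ge0\qquad\text{for every }\rho>0.$$

We recall the reason. By Bernstein's theorem, $K$ is an $L^1_{\rm loc}$ limit of finite sums $\sum_i c_ie^{-x_it}$ with $c_i>0$. Resolvents depend continuously on the kernel, so it suffices to treat such a sum. Its Laplace transform $\hat K$ takes the value $-1/\rho$ once between consecutive poles and once to the left of all of them. These points are all the poles of the rational function $\hat k_\rho=\hat K/(1+\rho\hat K)$. The residues there are $-1/(\rho^2\hat K')>0$, so $k_\rho$ is a positive combination of exponentials.

The measure $\delta_0-\rho k_\rho$ is the convolution inverse of $\delta_0+\rho K$. Hence, for $y\in L^1_{\rm loc}$ and a locally finite measure $\nu$, the equation $y=K*(\nu-\rho y)$ is equivalent to $y=k_\rho*\nu$. Using this for $\rho=\lambda$ and $\rho=\lambda+n$ gives
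$$y=K*(\nu-\lambda y)\iff y=k*\nu\iff y=k_{\lambda+n}*(\nu+ny). \tag{3}$$
Taking $\nu=\delta_0$ shows that $k=k_{\lambda+n}+nk_{\lambda+n}*k$. Integrating this identity,
$$n\|k_{\lambda+n}\|_1=\frac{n\|k\|_1}{1+n\|k\|_1}<1. \tag{4}$$

**Lemma 1.** *Let $m$ be a finite complex measure on $\mathbb R_+$ with $\operatorname{Re}m\le0$, and let $q\ge0$ be a bounded Borel function. The equation*
$$\psi=k*(m+q\psi^2) \tag{5}$$
*has a unique solution in $L^2_{\rm loc}$. Almost everywhere, $\operatorname{Re}\psi\le0$ and $|\psi|\le k*|m|$. In particular $\psi\in L^1\cap L^2$.*

By (3), equation (2) is the case $q=\frac12\kappa_1\varsigma_\infty^2$.

*Proof.* Put $H=k*|m|$, which lies in $L^1\cap L^2$ by Young's inequality. Let
$$\mathcal D=\{\phi\in L^2(\mathbb R_+;\mathbb C):\ \operatorname{Re}\phi\le0,\ |\phi|\le H\}.$$
This set is closed and nonempty. By (3), equation (5) reads $\psi=k_{\lambda+n}*(m+n\psi+q\psi^2)$. We replace $nz+qz^2$ by the Möbius map
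$$F_n(z)=\frac{nz}{1-qz/n}=nz+\frac{qz^2}{1-qz/n},$$
suppressing the time argument of $q$. For $z,w\in\mathbb C_-$ we have $|1-qz/n|\ge1$, and
$$\operatorname{Re}F_n(z)=\frac{n\operatorname{Re}z-q|z|^2}{|1-qz/n|^2}\le0,\qquad F_n(z)-F_n(w)=\frac{n(z-w)}{(1-qz/n)(1-qw/n)}.$$
So $F_n$ maps $\mathbb C_-$ into itself, fixes $0$, and is $n$-Lipschitz there.

By (3), $k_{\lambda+n}*(|m|+nH)=H$. Since $k_{\lambda+n}\ge0$, the map $\phi\mapsto k_{\lambda+n}*(m+F_n(\phi))$ therefore sends $\mathcal D$ into itself. By (4) it is a contraction in $L^2$. By (3) again, its fixed point $\psi_n\in\mathcal D$ satisfies
$$\psi_n=k*(m+G_n),\qquad G_n=\frac{q\psi_n^2}{1-q\psi_n/n}. \tag{6}$$

Write $G_n=\theta_nH^2$ with $|\theta_n|\le\|q\|_\infty$, and pass to a subsequence along which $\theta_n$ converges weak-$*$ in $L^\infty$. Since $k*H^2\in L^1$, the function $s\mapsto k(t-s)H(s)^2$ is integrable for almost every $t$. So (6) shows that $\psi_n$ converges almost everywhere, to some $\psi\in\mathcal D$. Then $G_n\to q\psi^2$ almost everywhere, and dominated convergence in (6) gives (5).

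For uniqueness, let $\psi,\tilde\psi\in L^2_{\rm loc}$ be solutions and put $y(t)=\int_0^t|\psi-\tilde\psi|^2$. By Cauchy–Schwarz,
$$y'\le\|q\|_\infty^2\,\big(k^2*|\psi+\tilde\psi|^2\big)\,y\qquad\text{a.e.}$$
The coefficient of $y$ is locally integrable, so Gronwall's lemma gives $y=0$. ∎

## 4. An approximate transform formula

In this section $g$ is a bounded, continuous, deterministic function. The process $X\ge0$ is continuous and adapted, and satisfies
$$X_t=g(t)+\int_0^tk(t-s)\,dM_s,\qquad dM_s=\varsigma(s)\sqrt{V_s}\,dW_s,\qquad V=\kappa_0+\kappa_1X. \tag{7}$$
Put $v=\kappa_0+\kappa_1g$ and $S=\|\varsigma\|_\infty^2$. Fix $\varepsilon>0$, independent of $g$, such that
$$2\varepsilon\kappa_1^2S\|k\|_2^2\le1.$$

We use two elementary inequalities. Let $R$ be a real continuous local martingale started at $0$, let $\tau$ be a bounded stopping time, and let $B$ be a real random variable. Since $e^{2R-2\langle R\rangle}$ is a supermartingale, Cauchy–Schwarz gives
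$$\mathbb Ee^{R_\tau+B}\le\big(\mathbb Ee^{2\langle R\rangle_\tau+2B}\big)^{1/2}. \tag{8}$$
Next, let $Y\ge0$ be a measurable process, and let $w\ge0$ be deterministic with $\|w\|_1\le\varepsilon$. Jensen's inequality, applied twice, gives
$$\mathbb E\exp\Big(\int w(s)Y_s\,ds\Big)\le\sup_s\mathbb Ee^{\|w\|_1Y_s}\le\Big(\sup_s\mathbb Ee^{\varepsilon Y_s}\Big)^{\|w\|_1/\varepsilon}. \tag{9}$$

**Lemma 2.** *We have $\sup_{t\ge0}\mathbb Ee^{\varepsilon V_t}\le\Lambda:=4e^{2\varepsilon\|v\|_\infty}$.*

*Proof.* Let $\tau_n=\inf\{t:V_t\ge n\}$ and $Y_t=V_t\mathbf 1_{\{t<\tau_n\}}$. Then $\Lambda_n:=\sup_t\mathbb Ee^{\varepsilon Y_t}$ lies in $[1,\infty)$. Fix $t$ and put
$$R_u=\varepsilon\kappa_1\int_0^{u\wedge\tau_n}k(t-s)\,dM_s,\qquad u\le t.$$
By (7), $e^{\varepsilon Y_t}\le1+e^{\varepsilon v(t)+R_t}$. Also
$$2\langle R\rangle_t\le\int_0^tw(s)Y_s\,ds,\qquad w(s)=2\varepsilon^2\kappa_1^2S\,k(t-s)^2,$$
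and $\|w\|_1\le\varepsilon$. So (8) and (9) give $\mathbb Ee^{R_t}\le\Lambda_n^{1/2}$. Taking the supremum over $t$,
$$\Lambda_n\le1+e^{\varepsilon\|v\|_\infty}\Lambda_n^{1/2}\le2e^{\varepsilon\|v\|_\infty}\Lambda_n^{1/2}.$$
Thus $\Lambda_n\le\Lambda$. Let $n\to\infty$ and apply Fatou's lemma. ∎

**Lemma 3.** *Let $\phi\in L^2([0,T];\mathbb C)$ be deterministic, and let*
$$Z_t=\exp\Big(\int_0^t\phi\,dM-\frac12\int_0^t\phi^2\,d\langle M\rangle\Big).$$
*If $Z_T$ is integrable, then $\mathbb EZ_T=1$.*

*Proof.* Split $[0,T]$ into finitely many intervals $[s,s']$ with $6S\int_s^{s'}|\phi|^2\le\varepsilon$. On such an interval, $N_t=Z_t/Z_s$ is a local martingale. Write $\int_s^t\phi\,dM=R_t+iR'_t$ with $R,R'$ real. Then
$$|N|^2=\exp\big(2R-\langle R\rangle+\langle R'\rangle\big).$$
For every stopping time $\tau$ with values in $[s,s']$, (8), (9) and Lemma 2 give
$$\big(\mathbb E|N_\tau|^2\big)^2\le\mathbb Ee^{6\langle R\rangle_\tau+2\langle R'\rangle_\tau}\le\mathbb E\exp\Big(6S\int_s^{s'}|\phi(u)|^2V_u\,du\Big)\le\Lambda.$$
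So $N$ is a true martingale, and $\mathbb E[N_{s'}\mid\mathcal F_s]=1$. If $Z_{s'}=Z_sN_{s'}$ is integrable, it follows that $\mathbb E[Z_{s'}\mid\mathcal F_s]=Z_s$. Hence $Z_s$ is integrable and has the same mean. Working backwards from $T$ gives $\mathbb EZ_T=\mathbb EZ_0=1$. ∎

The next result bounds the error made by using an arbitrary coefficient $b$ in the Riccati equation in place of $\varsigma^2(T-\cdot)$.

**Proposition 4.** *Let $m$ be as in Lemma 1, let $b\ge0$ be bounded and Borel, and let $\psi$ solve (5) with $q=\frac12\kappa_1b$. Define*
$$U_T=\int_{[0,T]}X_{T-s}\,m(ds),\qquad \eta_T=\frac12\int_0^T|b(s)-\varsigma^2(T-s)|\,|\psi(s)|^2\,ds,$$
$$A_T=\int_{[0,T]}g(T-s)\,m(ds)+\frac12\int_0^Tb(s)\psi(s)^2v(T-s)\,ds.$$
*If $\eta_T\le\varepsilon$, then*
$$\big|\mathbb Ee^{U_T}-e^{A_T}\big|\le\Lambda^{\eta_T/\varepsilon}-1.$$

*Proof.* The finite measure $\nu(ds)=m(ds)+\frac12\kappa_1b(s)\psi(s)^2\,ds$ satisfies $k*\nu=\psi$. Integrate (7), taken at time $T-s$, against $\nu(ds)$. The stochastic Fubini theorem [P, Theorem IV.65] applies, because $\nu$ is finite and $\sup_t\mathbb E\int_0^tk(t-u)^2\,d\langle M\rangle_u<\infty$ by Lemma 2. Using $\kappa_1(X-g)=V-v$, we get
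$$\int_0^T\psi(T-s)\,dM_s=\int_{[0,T]}\big(X_{T-s}-g(T-s)\big)\,\nu(ds)=U_T-A_T+\frac12\int_0^Tb(s)\psi(s)^2V_{T-s}\,ds.$$
So, for $\phi=\psi(T-\cdot)$, the exponential in Lemma 3 is
$$Z_T=e^{U_T-A_T+D_T},\qquad D_T=\frac12\int_0^T\big(b(s)-\varsigma^2(T-s)\big)\psi(s)^2V_{T-s}\,ds.$$
We have $|e^{U_T}|\le1$, since $X\ge0$ and $\operatorname{Re}m\le0$. By (9) and Lemma 2, $\mathbb Ee^{|D_T|}\le\Lambda^{\eta_T/\varepsilon}$. Thus $Z_T$ is integrable, and Lemma 3 gives $e^{A_T}=\mathbb Ee^{U_T+D_T}$. Therefore
$$\big|\mathbb Ee^{U_T}-e^{A_T}\big|\le\mathbb E\big|e^{D_T}-1\big|\le\mathbb Ee^{|D_T|}-1\le\Lambda^{\eta_T/\varepsilon}-1.\qquad∎$$

## 5. Proof of the theorem

**Step 1: the coefficients.** The function $h$ is continuous, since $f$ and $\mu$ are locally square integrable. Choose $t_0$ so that $\mu$ is bounded on $[t_0,\infty)$. In $\int_0^tf(t-s)\mu(s)\,ds$, the part over $[0,t_0]$ tends to $0$ by Cauchy–Schwarz. The rest tends to $(1-a)\mu_\infty$ by dominated convergence. Hence $h$ is bounded and $h(t)\to\ell$. Letting $t\to\infty$ in (H3) gives
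$$\varsigma_\infty^2=\frac{c\lambda^2(1-\ell^2)}{\|f\|_2^2}. \tag{10}$$

**Step 2: conditioning.** Let $\mathbb P_x$ be a regular conditional law of $(X,W)$ given $X_0=x$. For almost every $x$, the coordinate process under $\mathbb P_x$ solves (1) with $X_0=x$.

Here is the standard verification. The Brownian property of $W$ in the coordinate filtration is expressed by countably many expectation identities. These survive conditioning on the $\mathcal F_0$-measurable variable $X_0$. For rational $t$, approximate $k(t-\cdot)\varsigma$ in $L^2(0,t)$ by step functions on grids of vanishing mesh, and freeze $\sigma(X)$ at the left grid points. The resulting sums converge in probability to the Itô integral under both $\mathbb P$ and $\mathbb P_x$. A subsequence converges $\mathbb P$-almost surely, so (1) at time $t$ passes to $\mathbb P_x$ for almost every $x$. Continuity in probability extends it to all $t$.

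Fix such an $x$. Section 4 applies under $\mathbb P_x$, with
$$g(t)=m_0+(x-m_0)h(t)\longrightarrow\xi:=\ell x+(1-\ell)m_0,\qquad \|g\|_\infty+\|v\|_\infty\le C(1+x).$$
Since $\mathbb E_xX_t=g(t)$, we have $\xi\ge0$. Below, constants do not depend on $x$.

**Step 3: tightness under $\mathbb P_x$.** Lemma 2 says that $\mathbb E_xe^{\varepsilon(V_t-2\|v\|_\infty)}\le4$. Hence $\sup_t\|V_t\|_{L^r(\mathbb P_x)}\le C_r(1+x)$ for every $r\ge1$. For deterministic $\phi$ and $r\ge2$, the Burkholder–Davis–Gundy and Minkowski inequalities then give
$$\Big\|\int_0^t\phi\,dM\Big\|_{L^r(\mathbb P_x)}\le C_r(1+x)\|\phi\|_2.$$
By (H1) and Hölder's inequality, for $0<\delta\le1$,
$$\int_{\mathbb R}|k(s+\delta)-k(s)|^2\,ds\le\|k\|_{2\beta}^2\,\delta^{1-1/\beta}+C\delta^{2\vartheta}\le C\delta^{2\gamma}.$$
So the process $I=X-g$ satisfies, uniformly in $t$,
$$\|I_t\|_{L^r(\mathbb P_x)}\le C_r(1+x),\qquad\|I_{t+\delta}-I_t\|_{L^r(\mathbb P_x)}\le C_r(1+x)\,\delta^\gamma.$$
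Kolmogorov's criterion [RY, Theorem I.2.1] turns these bounds into a proportional $L^r$ bound on the $\alpha$-Hölder norm, for $\alpha<\gamma-1/r$. Since $r$ can be taken arbitrarily large,
$$\sup_{T\ge0}\mathbb E_x\|I_{T+\cdot}\|_{C^\alpha[0,L]}^r\le C_{r,\alpha,L}(1+x)^r\qquad(0<\alpha<\gamma,\ r\ge1,\ L>0). \tag{11}$$
Thus $(I_{T+\cdot})_{T\ge0}$ is tight, while $g(T+\cdot)\to\xi$ uniformly. So every sequence $T_n\to\infty$ has a subsequence along which $X_{T_n+\cdot}$ converges in law. By (11) and lower semicontinuity of Hölder norms, every limit has locally $\alpha$-Hölder paths for all $\alpha<\gamma$.

**Step 4: the limit under $\mathbb P_x$.** Take $m$ as in (c). Lemma 1 gives the assertions about equation (2). Apply Proposition 4 with the constant $b=\varsigma_\infty^2$. Now $\psi\in L^2$ does not depend on $T$, so dominated convergence gives
$$\eta_T\to0,\qquad A_T\to A:=\xi\,m(\mathbb R_+)+\frac{\varsigma_\infty^2}{2}\,\sigma^2(\xi)\int_0^\infty\psi(s)^2\,ds.$$
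Since $U_{T+t_J}=\sum_ju_jX_{T+t_j}$, it follows that
$$\mathbb E_x\,e^{\sum_ju_jX_{T+t_j}}\longrightarrow e^{A}. \tag{12}$$
Taking the $u_j$ imaginary shows that all subsequential limits have the same finite-dimensional distributions. So the law of $X_{T+\cdot}$ under $\mathbb P_x$ converges to a law $Q_x$ on $C(\mathbb R_+,\mathbb R_+)$. The exponentials in (12) are bounded and continuous on this space, so $e^A$ is the transform of $Q_x$ for all $u_j\in\mathbb C_-$. A common shift of the $t_j$ leaves $m$ unchanged. Hence $Q_x$ is stationary. Let $\pi_x$ be its one-time marginal.

By (11), moments pass to the limit. Thus $\pi_x$ has mean $\xi$. Since $\mathbb E_xV_t=v(t)$, the Itô isometry gives
$$\operatorname{Cov}_{\mathbb P_x}(X_T,X_{T+\delta})=\int_0^Tk(s)k(s+\delta)\,\varsigma^2(T-s)\,v(T-s)\,ds.$$
Letting $T\to\infty$, the covariance of $Q_x$ at lag $\delta$ is
$$\varsigma_\infty^2\,\sigma^2(\xi)\int_0^\infty k(s)k(s+\delta)\,ds. \tag{13}$$

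**Step 5: integration over $x$.** The map $x\mapsto Q_x$ is measurable, being a pointwise weak limit of probability kernels. Give $(X_0,X^\infty)$ the law $\mathbb P(X_0\in dx)\,Q_x(d\omega)$. For bounded continuous $\Phi$, dominated convergence gives
$$\mathbb E\,\Phi(X_0,X_{T+\cdot})=\int\mathbb E_x\Phi(x,X_{T+\cdot})\,\mathbb P(X_0\in dx)\longrightarrow\mathbb E\,\Phi(X_0,X^\infty).$$
This is the convergence in (a). Stationarity and Hölder continuity are inherited from $Q_x$. The map $T\mapsto\mathcal L(X_{T+\cdot})$ is continuous and has a limit at infinity. Its range is therefore relatively compact, and hence tight. Integrating (11) with $r=p$, and using $\|g\|_\infty\le C(1+x)$, gives the moment bound. This proves (a).

The statements in (b) about $\pi_{X_0}$ and the mean were proved in Step 4. The covariance of $X^\infty$ is $\operatorname{Var}(\Xi_0)=\ell^2\operatorname{Var}(X_0)$ plus the expectation of (13) at $\xi=\Xi_0$. Since $\sigma^2$ is affine and $k=f/\lambda$, substituting (10) gives the formula in (b).

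Finally, (12) and (10) give (c). ∎

## 6. Consequences

**The finite-horizon transform.** Take $b=\varsigma^2(T-\cdot)$ in Proposition 4. Then $\eta_T=0$, so $\mathbb E_xe^{U_T}=e^{A_T}$ exactly. This is the measure-extended affine formula of [GPR, Theorem 3.5] at time zero. It gives uniqueness in law for nonnegative solutions of (1).

**Memory of the initial state.** The law $Q_x$ depends on $x$ only through its mean $\xi=\ell x+(1-\ell)m_0$. So if $X_0$ is not almost surely constant, $X^\infty$ is independent of $X_0$ exactly when $\ell=0$. This recovers the criterion of [GPR, Corollary 5.9].

**Role of the hypotheses.** The master equation was used only to evaluate $\varsigma_\infty^2$ in (10). The assumption $X_0\in L^p$ was used only for unconditional moments. Convergence to a stationary limit needs neither.

## References

[AE] E. Abi Jaber and O. El Euch, Multifactor approximation of rough volatility models, *SIAM J. Financial Math.* 10 (2019). arXiv:1801.10359.

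[AKO] J. Ackermann, T. Kruse and L. Overbeck, Inhomogeneous affine Volterra processes, *Stochastic Process. Appl.* 150 (2022), 250–279.

[ALP] E. Abi Jaber, M. Larsson and S. Pulido, Affine Volterra processes, *Ann. Appl. Probab.* 29 (2019), 3155–3200.

[BBP] L. C. Becker, T. A. Burton and I. K. Purnaras, Integral and fractional equations, positive solutions, and Schaefer's fixed point theorem, *Opuscula Math.* 36 (2016), 431–458.

[BFK] M. Ben Alaya, M. Friesen and J. Kremer, Ergodicity and law-of-large numbers for the Volterra Cox–Ingersoll–Ross process, arXiv:2409.04496.

[CN] Ph. Clément and J. A. Nohel, Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels, *SIAM J. Math. Anal.* 12 (1981), 514–535.

[FGW] M. Friesen, S. Gerhold and K. Wiedermann, Boundary behaviour of the Volterra square-root process, arXiv:2606.07290.

[FJ] M. Friesen and P. Jin, Volterra square-root process: stationarity and regularity of the law, *Ann. Appl. Probab.* 34 (2024). arXiv:2203.08677.

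[GLS] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[GP] E. Gnabeyeu and G. Pagès, On (fake) stationarity in stochastic Volterra equations with affine drift and regular kernels, arXiv:2608.31099.

[GPR] E. Gnabeyeu, G. Pagès and M. Rosenbaum, On inhomogeneous affine Volterra processes: stationarity and applications to the Volterra Heston model, arXiv:2512.09590.

[KS] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.

[LS] R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I*, 2nd ed., Springer, 2001.

[P] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2005.

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
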